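# A Tight Index-Coding Bound for Graphs with Three or More Feedback Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unicast index-coding instance with $n$ receivers is described by a directed graph $G$. Its optimal codelength $r(G)$ is at least $\mathsf{mais}(G)$, the order of a maximum acyclic induced subgraph. Ong proved that equality holds whenever $\mathsf{mais}(G)\ge n-2$. We treat all the remaining graphs and prove that they satisfy $r(G)\le n-5/2$. The bound is achieved by a vector linear code with two field symbols per message, and it is tight for every $n\ge5$. Consequently, no graph has $r(G)$ strictly between $n-5/2$ and $n-2$, and the largest possible error of the MAIS bound when $\mathsf{mais}(G)=n-3$ is exactly $1/2$. We also determine $r(G)$ for an infinite class containing Ong's 28 exceptional five-vertex graphs, and show that a third value, $n-8/3$, occurs when $\mathsf{mais}(G)=n-3$.

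**Index Terms:** Index coding, feedback vertex sets, vector linear codes, storage codes, graph entropy.

## I. Introduction

In index coding [1], [2], a sender broadcasts one codeword to several receivers, each of which already holds some of the messages. Sending $n$ messages uncoded takes length $n$, and cycles in the side-information graph allow a saving. The saving cannot exceed $\tau$, the least number of vertices whose removal destroys all cycles.

Ong [3] showed that the saving equals $\tau$ when $\tau\le2$. He also showed that every five-vertex graph with $\tau=3$ has saving $5/2$ or $3$, by listing the possible configurations. For larger graphs with $\tau=3$, his theorem guarantees a saving of only two.

We prove that every graph with $\tau\ge3$, of any order, has saving at least $5/2$. The 5-cycle shows that this constant is optimal.

Section II fixes the notation, and Section III compares our results with earlier work. Section IV gives the general bound, and Section V gives matching lower bounds. The two main lemmas are proved in the appendices.

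## II. Definitions and Notation

### A. Instances and codelengths

The messages $X_1,\dots,X_n$ are independent and uniform over a finite alphabet $\mathcal X$, and receiver $i$ requests $X_i$. The side-information graph $G$ has an arc $i\to j$ when receiver $i$ knows $X_j$. An index code maps the messages to a codeword from which every receiver can decode its request. Its length is $\log_{|\mathcal X|}$ of the size of the codeword set.

We write $r_{m^t}(G)$ for the minimum length when $|\mathcal X|=m^t$, and $r(G)$ for the infimum over all alphabets.

### B. Feedback sets and closures

We work with the graph $H$ obtained by reversing all arcs of $G$. If $u\to v$ in $H$, then $u$ is a *parent* of $v$ and $v$ is a *child* of $u$. Thus each receiver knows the messages of its parents. All paths and cycles are directed. Auxiliary graphs may have loops, which count as cycles.

A *feedback set* is a vertex set that meets every cycle, and $\tau(H)$ is the least size of one. So $\tau(H)=n-\mathsf{mais}(G)$.

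The *closure* $\mathrm{cl}(A)$ of a vertex set $A$ is obtained by repeatedly adding a vertex whose parents are all present (compare [4]). A vertex $v\notin A$ lies in $\mathrm{cl}(A)$ exactly when the vertices that reach $v$ in $H-A$ induce an acyclic graph. Hence the cycles of $H-A$ avoid $\mathrm{cl}(A)$, and $A$ is a feedback set exactly when $\mathrm{cl}(A)=V(H)$. In particular, **if $\tau(H)\ge3$, the closure of two vertices contains no feedback set.**

### C. Storage codes

**Definition 1.** A *storage code of dimension $k$* for $H$ over a field $\mathbb F$ is a family of subspaces $W_v$, $v\in V(H)$, that span a $k$-dimensional space and satisfy
$$W_v\subseteq\sum_{u\to v}W_u\quad\text{for every }v.\tag{1}$$
The *load* of $v$ is $\dim W_v$. A *$(k,t)$-code* is a storage code of dimension $k$ with all loads at most $t$.

A cycle has a $(1,1)$-code. A code for a subgraph extends to the whole graph by zero subspaces. Direct sums add dimensions and loads. A $(3,1)$-code gives a $(6,2)$-code, and hence a $(5,2)$-code by taking a quotient.

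We use the following known duality [5], [6].

**Lemma 1.** If $H$ has a $(k,t)$-code over a finite field $\mathbb F$, then $G$ has a linear index code of length $n-k/t$ for messages in $\mathbb F^t$.

*Proof.* Choose $t$ vectors spanning each $W_v$. Evaluating all linear functionals on these vectors gives a $k$-dimensional subspace $\mathcal C\subseteq(\mathbb F^t)^n$. By (1), a word of $\mathcal C$ that vanishes at the parents of $v$ also vanishes at $v$. So it suffices to broadcast the coset of the message vector modulo $\mathcal C$, which takes $tn-k$ symbols. ∎

## III. Related Results and Main Contributions

### A. Existing lower bounds

The bound $r(G)\ge\mathsf{mais}(G)$ is due to Bar-Yossef, Birk, Jayram and Kol [2]. Blasiak, Kleinberg and Lubetzky [7] strengthened it using submodularity of entropy, and obtained $r=5/2$ for the undirected 5-cycle. Our lower bounds are direct applications of their method, which Ong also used.

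### B. Existing upper bounds

Standard constructions use MDS codes [1], local colourings [8] and interlinked cycles [9]. Fractional cycle packing and Seymour's theorem [10] give a saving of $\Omega(\tau/(\log\tau\log\log\tau))$ for large $\tau$; see [5], [6]. For $\tau=3$, we know of no earlier general bound better than $r(G)\le n-2$.

### C. Existing capacity results

The closest work is [3]. It proves $r_{m^t}(G)=\mathsf{mais}(G)$ for every alphabet when $\tau\le2$. On at most five vertices, it identifies 28 graphs with $r(G)>\mathsf{mais}(G)$, all having $r(G)=5/2$. The asymptotic five-receiver problem had been solved by computer in [11]. The case $\tau=2$ is closely related to network coding for two unit-rate sessions [12], [13].

Gadouleau [14] determined the possible entropies, up to four, of undirected graphs. For directed graphs, no entropy lies strictly between one and two [4], and [14] asks whether every bounded interval contains only finitely many entropies.

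### D. Main results of this paper

1. (Section IV) Every graph with $\mathsf{mais}(G)\le n-3$ has $r(G)\le n-5/2$.
2. (Section V) Equality holds under a simple condition on two closures. The value $n-8/3$ also occurs with $\mathsf{mais}(G)=n-3$.

## IV. Index Codelength when $\mathsf{mais}(G)\le n-3$

### A. Main result

**Theorem 1.** Suppose that $G$ has $n$ vertices and $\mathsf{mais}(G)\le n-3$. For every finite field $\mathbb F$ with $|\mathbb F|>n^3$, there is a linear index code that sends $2n-5$ field symbols for messages in $\mathbb F^2$. Moreover,
$$r(G)\le r_{m^{2k}}(G)\le n-\tfrac52\tag{2}$$
for all integers $m\ge2$ and $k>3\log_2n$.

Combining this with the MAIS bound and Ong's theorem gives the following.

**Corollary 1.** No graph has $n-5/2<r(G)<n-2$, and $r(G)=n-2$ if and only if $\mathsf{mais}(G)=n-2$. If $\mathsf{mais}(G)=n-3$, then
$$\mathsf{mais}(G)\le r(G)\le\mathsf{mais}(G)+\tfrac12.$$

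**Remark 1.** The entropy of a directed graph, in the sense of [14], is at most $\tau$, and it is at least $k/t$ when a $(k,t)$-code exists. The proof below therefore shows that the entropies of directed graphs in $[0,5/2]$ are exactly $0,1,2$ and $5/2$.

From now on, fix $n$ and a finite field with $|\mathbb F|>n^3$. All graphs have at most $n$ vertices, and all storage codes are over $\mathbb F$.

*Proof of Theorem 1.* We use Lemmas 2–5, stated next, to show that every graph with $\tau\ge3$ has a $(5,2)$-code. Loops are allowed. Let $H$ be a counterexample with the fewest vertices and, subject to that, the fewest arcs.

By minimality, $\tau(H)=3$, and deleting any arc lowers $\tau$. A loop at $v$, together with Lemma 3 for $H-v$, would give a $(3,1)$-code. So $H$ has no loop. By Lemma 2, every vertex has at least two parents and two children. Thus $H$ is critical in the sense of Definition 2, and Lemma 4 or Lemma 5 gives a contradiction.

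Lemma 1 now gives the first assertion. For (2), write $m^k$ as a product of powers of distinct primes. Each factor is at least $2^k>n^3$. Take the product of the codes over the fields of these orders. ∎

### B. Reduction to critical graphs

The following reduction is standard for feedback sets. For related reductions of coding functions, see [15].

**Lemma 2.** Suppose that $v$ has no loop, and has at most one parent or at most one child. Form $H'$ by deleting $v$ and adding an arc from each parent of $v$ to each child of $v$. Then $\tau(H')=\tau(H)$, and every $(k,t)$-code of $H'$ extends to $H$.

*Proof.* If $v$ has no parent or no child, it lies on no cycle, and we put $W_v=0$. Otherwise, $v$ can be replaced in any feedback set by its unique parent or child. The feedback sets of $H$ that avoid $v$ are exactly those of $H'$, so $\tau(H')=\tau(H)$.

If $v$ has a unique parent $u$, put $W_v=W_u$. If it has a unique child $w$, write each basis vector of $W_w$ as a sum of two vectors, one supplied by the parents of $v$ and one by the other parents of $w$. Let $W_v$ be the span of the first summands. ∎

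The next lemma is Ong's theorem over a large field, where it has a short proof.

**Lemma 3.** Every graph $H$ with $\tau(H)\ge2$ has a $(2,1)$-code.

*Proof.* A loop at $v$ and a cycle of $H-v$ give such a code. By Lemma 2 and induction, we may otherwise assume that every vertex has at least two parents. Give the vertices distinct one-dimensional subspaces of $\mathbb F^2$. ∎

### C. Critical graphs and linked pairs

**Definition 2.** A loopless graph $H$ is *critical* if $\tau(H)=3$, deleting any arc lowers $\tau$, and every vertex has at least two parents and two children. Vertices $p,q$ are *linked* if there are vertices $a,b$ with
$$p\in\mathrm{cl}(q,a)\setminus\{q,a\},\qquad q\in\mathrm{cl}(p,b)\setminus\{p,b\}.\tag{3}$$

Thus each of two linked receivers' messages can be decoded from the other's and one further message. Adjacent vertices of the 5-cycle are linked.

**Lemma 4.** A critical graph with a linked pair has a $(5,2)$-code.

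*Proof.* See Appendix A. ∎

**Lemma 5.** A critical graph with no linked pair has a $(5,2)$-code.

*Proof.* See Appendix B. ∎

## V. Optimal Index Codelength for Two Families

**Theorem 2.** Suppose that $\mathsf{mais}(G)=n-3$. Let $L_1,L_2$ be closures of two-element sets such that $L_1\cup L_2$ is a feedback set and $\tau(H-(L_1\cap L_2))\le1$. Then
$$r(G)=r_{m^{2k}}(G)=n-\tfrac52$$
for all $m\ge2$ and $k>3\log_2 n$.

For the undirected cycle on $1,\dots,5$, take $\mathrm{cl}(2,5)$ and $\mathrm{cl}(1,3)$. Adding isolated vertices shows that Theorem 1 is tight for every $n\ge5$. The same two closures work for all 28 exceptional graphs, labelled as in the last appendix of [3].

The five-vertex results might suggest that $n-3$ and $n-5/2$ are the only values when $\tau=3$. This is false.

**Proposition 1.** For every $n\ge6$, there is a graph with $\mathsf{mais}(G)=n-3$ and $r(G)=n-8/3$.

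Both statements use the following form of the argument in [7].

**Lemma 6.** Let $L_1,\dots,L_s$ be closures of two-element sets whose union is a feedback set. Put $I_j=L_j\cap(L_1\cup\dots\cup L_{j-1})$. If $\tau(H-I_j)\le1$ for $2\le j\le s$, then $r(G)\ge n-3+1/s$.

*Proof.* Take an index code of length $\ell$. Let $h(A)$ be the joint entropy, in base $|\mathcal X|$, of the codeword and the messages indexed by $A$. Decodability gives $h(\mathrm{cl}(A))=h(A)$. Hence $h(L_j)\le\ell+2$, $h(\bigcup_jL_j)=n$, and $h(I_j)\ge n-1$. By submodularity,
$$s(\ell+2)\ge\sum_{j=1}^sh(L_j)\ge h\Big(\bigcup_jL_j\Big)+\sum_{j=2}^sh(I_j)\ge n+(s-1)(n-1).\qquad∎$$

*Proof of Theorem 2.* Combine Theorem 1 with Lemma 6 for $s=2$. ∎

*Proof of Proposition 1.* Take $n-6$ isolated vertices and the following six.

| Vertex | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Parents | 4, 6 | 1, 5 | 2, 6 | 3, 5 | 2, 4 | 1, 3 |

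The only pair meeting the four 2-cycles $25,45,16,36$ is $\{5,6\}$, and it misses the cycle $1234$. Both $\{2,5,6\}$ and $\{4,5,6\}$ are feedback sets. So $\tau=3$, and Lemma 6 applies to $\mathrm{cl}(1,5)$, $\mathrm{cl}(2,4)$, $\mathrm{cl}(3,5)$, giving $r(G)\ge n-8/3$.

For achievability, take the direct sum of $(2,1)$-codes for $H-5$ and $H-6$ and the codes of the four 2-cycles. This is an $(8,3)$-code. ∎

## VI. Conclusion

The least saving among graphs with $\tau\ge3$ is exactly $5/2$, and vector linear codes with two symbols per message attain it. For $\tau=3$, this places $r(G)$ in $[n-3,\,n-5/2]$, with both ends attained.

We have not determined $r(G)$ for every graph with $\tau=3$, and we do not know whether values other than $n-3$, $n-8/3$ and $n-5/2$ occur. Our construction also needs a large field, whereas Ong's five-vertex codes work for every alphabet of square size.

## Appendix A. Proof of Lemma 4: Graphs with a Linked Pair

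Let $H$ be critical. We first try to join two three-dimensional codes along a common dimension. If this fails, we find five cycles that use each vertex at most twice.

### A. Cones

For $v\in\mathrm{cl}(x,y)\setminus\{x,y\}$, the *cone* $K(x,y;v)$ is the set of vertices that reach $v$ in $H-\{x,y\}$, including $v$.

**Lemma 7.** The cone $K=K(x,y;v)$ has the following properties.

- **(K1)** All parents of vertices of $K$ lie in $K\cup\{x,y\}$. So a walk that ends in $K$ either lies in $K$ or contains $x$ or $y$.
- **(K2)** $K$ is acyclic, $K\subseteq\mathrm{cl}(x,y)$, and $v$ has no child in $K$.
- **(K3)** For each $z\in K$, there are paths from $x$ and from $y$ to $z$ that meet only at $z$ and lie in $K$ after their first vertices.

*Proof.* The first two properties follow from the definitions. If (K3) fails, Menger's theorem gives a vertex $c\ne z$ on all such paths from $\{x,y\}$ to $z$. Among the vertices that reach $z$ within $K\setminus\{c\}$, take the first in a topological order. Its only possible parent is $c$, a contradiction. ∎

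We call the two paths in (K3) a *fan to $z$*.

### B. Passable pairs

An ordered pair $(q,p)$ is *passable* if there are subspaces $W_v$, spanning a three-dimensional space, such that:

- (1) holds at every vertex other than $q$;
- $\dim W_q=1$, $W_q\subseteq W_p$, and $\dim W_p\le2$;
- every other load is at most one.

**Lemma 8.** If $(q,p)$ and $(p,q)$ are both passable, then $H$ has a $(5,2)$-code.

*Proof.* Let $W'$ and $W''$ be the respective families. Take the direct sum of their ambient spaces and identify $W'_q$ with $W''_p$. This gives a five-dimensional space. Put $W_v=W'_v+W''_v$. Then $W_p=W'_p$ and $W_q=W''_q$, so (1) holds everywhere and all loads are at most two. ∎

The next lemma describes the obstruction to passability. Its proof uses path weights, as in algebraic network coding [16].

**Lemma 9.** Let $K=K(q,a;p)$, and suppose that $(q,p)$ is not passable. Then there are vertices $u\in K\setminus\{p\}$ and $d\notin K\cup\{q,a\}$ such that:

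1. every path from $q$ to $p$ within $K\cup\{q\}$ contains $u$;
2. $\{q,u,d\}$ is a feedback set;
3. $a\in\mathrm{cl}(u,d)$.

*Proof.* Put $K^+=K\cup\{q,a\}$. If $\tau(H-\{q,a\})\ge2$, take a $(2,1)$-code of that graph. It is zero on $K$, by (K1) and (K2). Placing one new one-dimensional space on all of $K\cup\{q\}$ makes $(q,p)$ passable. Hence there is a feedback set $\{q,a,z\}$, and necessarily $z\notin K^+$.

*Step 1: An acyclic network.* Start with $H-(K\cup\{q\})$. Delete the arcs leaving $a$, and call this vertex $t_1$. Split $z$ into a source $s$ with its outgoing arcs and a sink $t_2$ with its incoming arcs. The resulting network $N$ is acyclic.

Every vertex of $N$ reaches $t_1$ or $t_2$, by (K1) and because every vertex of $H$ has a child other than $q$. Also, $s$ reaches $t_2$, because $\{q,a\}$ is not a feedback set.

We can choose $z$ so that
$$\text{either $s$ does not reach $t_1$, or $s$ has paths to $t_1,t_2$ meeting only at $s$.}\tag{4}$$
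Indeed, if (4) fails, some vertex other than $s$ lies on every path from $s$ to a sink. Let $z'$ be the last such vertex. It has paths to both sinks that meet only at $z'$, and $\{q,a,z'\}$ is a feedback set. Extending the path to $t_2$ by a path from $s$ to $z'$ proves (4) for the choice $z'$.

An *exit* of $v\in K^+$ is a child of $v$ outside $K\cup\{q\}$, regarded as a vertex of $N$, with $z$ read as $t_2$. By (K2), $p$ has an exit.

*Step 2: A sufficient condition for passability.* Give the arcs of $N$ weights in $\mathbb F$. Define $\xi(t_i)=e_i\in\mathbb F^2$. For any other vertex $r$, let $\xi(r)$ be the weighted sum of $\xi$ over its children. Call the weighting *admissible* if $\xi(s)=e_2$. For $v\in K^+$, put
$$E_v=\operatorname{span}\{\xi(r):r\text{ is an exit of }v\}.$$

Let $x,y,x'$ be a basis of $\mathbb F^3$, and put $\Pi=\operatorname{span}(x,y)$. A *labelling* assigns a nonzero vector $\pi_v\in\Pi$ to each $v\in K^+\setminus\{p\}$, such that:

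- $\pi_a=x$ and $\pi_q=y$;
- the label of each vertex of $K\setminus\{p\}$ lies in the span of its parents' labels;
- the labels of the parents of $p$ span $\Pi$.

Pairwise independent labels meet the last two conditions, since every vertex has two parents.

Suppose that an admissible weighting and a labelling satisfy
$$x\otimes e_1\in \Pi\otimes E_p+\sum_{v\in K^+\setminus\{p\}}\pi_v\otimes E_v.\tag{5}$$
Then we can feed a multiple of $\pi_v$ to each exit of $v\ne p$, and a vector of $\Pi$ to each exit of $p$, so that propagation through $N$ delivers $x$ to $t_1$ and $0$ to $t_2$. Feeding $x'$ at $s$ adds $x'$ at $t_2$ and nothing at $t_1$.

Give each vertex of $N$ the span of the vector it carries. Put $W_p=\Pi$, and put $W_v=\operatorname{span}(\pi_v)$ on the rest of $K^+$. This makes $(q,p)$ passable. Therefore **(5) fails for every admissible weighting and every labelling.**

*Step 3: A generic weighting.* Choose the weights of the arcs not leaving $s$ so that, for vertices $r,r'\ne s$:

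- $\xi(r)\ne0$;
- $\xi(r),\xi(r')$ are independent whenever $r,r'$ have disjoint paths to the two sinks.

Each requirement asks that a nonzero polynomial does not vanish. Their product has degree at most $n^3$, so the choice is possible. By (4), we can complete it to an admissible weighting.

Now $E_p\ne0$, and the failure of (5) gives $e_1\notin E_p$. So $\dim E_p=1$. Put $B=\{v\in K^+:E_v\not\subseteq E_p\}$. Modulo $\Pi\otimes E_p$, condition (5) reads
$$x\in\operatorname{span}\{\pi_v:v\in B\}.\tag{6}$$
Using pairwise independent labels, we conclude that $|B|\le1$ and $a\notin B$.

Let $u$ be the element of $B$, or put $u=q$ if $B$ is empty. All exits of $K^+\setminus\{u\}$ have parallel vectors $\xi$, so no two have disjoint paths to the sinks. By Menger's theorem, there is a vertex $c$ of $N$ such that
$$c\text{ lies on every path from an exit of }K^+\setminus\{u\}\text{ to a sink.}\tag{7}$$
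Fix a path $Z$ from an exit of $p$ to $c$.

*Step 4: Conclusion 2.* Suppose that $\tau(H-\{q,u\})\ge2$, as is the case if $u=q$. Take a $(2,1)$-code of this graph. Since $\{a,z\}$ is a feedback set of it, $W_a$ and $W_z$ are independent. All subspaces on $K\setminus\{u\}$ lie in $W_a$.

Choose a spanning vector at each vertex, and express it in terms of those of its parents. The coefficients define a new weighting of $N$. Comparing the $W_z$-components at the sinks gives $\xi(s)=e_2$. Comparing the $W_a$-components gives
$$e_1\in\sum_{v\in K^+\setminus\{q,u\}}E_v.$$
By (7), $\xi(c)$ is therefore a nonzero multiple of $e_1$.

Write $Z=r_0r_1\cdots$, and let $r_j$ be its first vertex with $\xi(r_j)\ne0$. By (7), this vector is also a multiple of $e_1$. Give weight zero to all arcs incident with $r_0,\dots,r_{j-1}$, except that those on $Z$ get weight one. These vertices had $\xi=0$, so $\xi$ is unchanged elsewhere. The weighting is still admissible, and now $\xi(r_0)=\xi(r_j)$. Thus $e_1\in E_p$ and (5) holds, a contradiction.

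Hence $u\in K\setminus\{p\}$, and some $\{q,u,d\}$ is a feedback set. Every such $d$ lies outside $K^+$.

*Step 5: Conclusion 1.* Return to the generic weighting, for which $B=\{u\}$. Let $R$ be the set of vertices reachable from $q$ within $(K\cup\{q\})\setminus\{u\}$, and suppose that $p\in R$.

Label $K\setminus R$ by $x$. Label $R\setminus\{p\}$ by vectors that are pairwise independent and independent of $x$. A vertex of $K$ with a parent in $R$ then has two parents with independent labels. Any other vertex of $K$ is labelled $x$, as are its parents. So this is a labelling with $\pi_u=x$, and (6) holds, a contradiction.

*Step 6: Conclusion 3.* Regard $c$ as a vertex of $H$. If $\{q,u,c\}$ is a feedback set, choose $d=c$. Otherwise, $d\notin Z$. For if $d$ were on $Z$, we could follow any cycle of $H-\{q,u\}$ from $d$ until it reaches $a$ or $z$, and (7) would show that the cycle contains $c$.

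Consider any path from $q$ to $a$ that avoids $u$. By (7), it contains $c$. By conclusion 1 and (K3), there is also a path from $a$ to $p$ through $K\setminus\{u\}$. Follow this path, then $Z$, then the given path from $c$ to $a$. The resulting closed walk avoids $q$ and $u$, so it contains $d$. By our choice of $d$, the given path contains $d$.

Thus $q$ does not reach $a$ in $H-\{u,d\}$. The vertices that do reach $a$ lie in the acyclic graph $H-\{q,u,d\}$, so $a\in\mathrm{cl}(u,d)$. ∎

### C. Two consecutive obstructions

Suppose that $H$ has a linked pair but no $(5,2)$-code. By Lemma 8, every linked pair has an order that is not passable. Choose $p,q,a,b$ satisfying (3), with $(q,p)$ not passable and $K=K(q,a;p)$ as small as possible. Take $u,d$ from Lemma 9.

The vertices $u,a$ are linked, and $K(a,q;u)\subseteq K\setminus\{p\}$. By minimality, $(a,u)$ is passable, so $(u,a)$ is not. Applying Lemma 9 to $K(u,d;a)$ gives vertices $w,g$ such that
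$$w\in K(u,d;a)\setminus\{a\},\qquad d\in\mathrm{cl}(w,g)\setminus\{w,g\},$$
and $\{u,w,g\}$ is a feedback set.

We now have five cones. In each, fix a fan to its last vertex, writing $[x,v]$ for the path from $x$ to $v$.

| Cone | Fan |
|---|---|
| $U=K(q,a;u)$ | $[q,u],\ [a,u]$ |
| $P=K(u,a;p)$ | $[u,p],\ [a,p]$ |
| $Q=K(p,b;q)$ | $[p,q],\ [b,q]$ |
| $M=K(u,d;a)$ | $[u,a],\ [d,a]$ |
| $D=K(w,g;d)$ | $[w,d],\ [g,d]$ |

The cone $P$ exists and lies in $K\setminus\{u\}$, by conclusion 1 of Lemma 9.

Put $S=\{q,u,d\}$ and $L=\mathrm{cl}(u,d)$, so that $M\cup P\subseteq L$. Since $S$ and $\{u,w,g\}$ are feedback sets, we have $q,g\notin L$ and $u\notin D$. Also $b\notin L$, because $q\in\mathrm{cl}(p,b)$. Finally, $M\cap P=\varnothing$, since a common vertex would give a closed walk through $a$ that avoids $S$.

**Claim 1.** *If $x\notin L$ or $y\notin L$, then the first vertex of $K(x,y;v)\cap L$ in a topological order of the cone, if any, is $u$ or $d$. In particular, $U\cap L=\{u\}$ and $D\cap L=\{d\}$.*

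That first vertex has at most one parent in $L$, so it has a parent outside $L$. Within $L$, only $u$ and $d$ can have such a parent. For the last statement, note that $d\notin U$ and $u\notin D$, while $u$ is last in $U$ and $d$ is last in $D$.

**Claim 2.** *$Q$ is disjoint from $M$ and from $U$.*

A fan in $M$ avoids $p$ and $b$. If it ended in $Q$, then (K1) would give $u,d\in Q$, and so $S\subseteq\mathrm{cl}(p,b)$. This is impossible.

Next, consider a fan in $U$ to a vertex of $Q$. Both paths avoid $p$. Neither lies in $Q$, because $a\in M$ and $q$ has no child in $Q$. So both contain $b$, which is not their common end. This is a contradiction.

**Claim 3.** *$d\notin Q$ and $q\notin D$. Consequently, $Q\cap L=\varnothing$.*

Suppose that $d\in Q$. Both $[w,d]$ and $[g,d]$ avoid $p$, by Claim 1. The first starts outside $Q$, so it contains $b$. The second then lies in $Q$. Hence $b\in D\setminus\{d\}$, and $g$ precedes $d$ in $Q$.

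Suppose that $q\in D$. Both $[p,q]$ and $[b,q]$ avoid $w$, by Claim 2. The first starts outside $D$, so it contains $g$. The second then lies in $D$. Hence $g\in Q\setminus\{q\}$, and $b$ precedes $q$ in $D$.

In either case, $b\in D\setminus\{d\}$ and $g\in Q\setminus\{q\}$. By (K3), there is a closed walk from $b$ to $g$ through $Q$ and back through $D$. It avoids $u$, which lies in neither cone. It avoids $d$, which is last in $D$ and comes after $g$ if it lies in $Q$. Likewise it avoids $q$, which is last in $Q$ and comes after $b$ if it lies in $D$. This is impossible, because $S$ is a feedback set.

The final statement now follows from Claims 1 and 2.

**Claim 4.** *$D\cap U=\varnothing$.*

Consider a fan in $U$ to a vertex of $D$. Its paths start at $q,a\notin D$, and both avoid $w$ by Claim 1. So both contain $g$, a contradiction.

### D. Five cycles

We need two more paths.

A cycle of $H-\{u,d\}$ avoids $L$ and contains $q$. It leaves $Q$ immediately after $q$, and can re-enter $Q$ only from $b$. Let $Z_1$ be its part from $q$ to $b$. Then $Z_1$ avoids $L$ and meets $Q$ only at $q$.

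Next, walk forwards from $p$ while avoiding $q$, and stop at the first vertex in $\{u,d,a\}$. This vertex is not $a$, since the walk and $[a,p]$ would form a closed walk avoiding $S$. It is not $u$, since $U$ can be entered only from $q$ or $a$. So it is $d$. By (K1), the walk avoids $U$ and $M$, and therefore enters $D$ from $g$. We obtain a path $Z_2$ from $p$ to $g$ that avoids $S\cup U\cup M\cup D$.

Choose any path $J$ from $d$ to $w$ through $M$, and form the closed walks
$$
\begin{aligned}
T_0&=[q,u]\,[u,p]\,[p,q], & T_1&=[u,a]\,[a,u],\\
T_2&=J\,[w,d], & T_3&=Z_1\,[b,q],\\
T_4&=[d,a]\,[a,p]\,Z_2\,[g,d].
\end{aligned}
$$
The claims and the disjointness within each fan give the following table.

| Vertices | Possible walks | Further restriction |
|---|---|---|
| $q$ | $T_0,T_3$ | |
| $u$ | $T_0,T_1$ | |
| $d$ | $T_2,T_4$ | |
| $M$ | $T_1,T_2,T_4$ | $T_1,T_4$ meet here only at $a$, and $a\notin T_2$ |
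| The rest of $L$ | $T_0,T_4$ | |
| $U\setminus\{u\}$ | $T_0,T_1,T_3$ | $T_0,T_1$ are disjoint here |
| All others | $T_0,T_2,T_3,T_4$ | $T_0,T_3$ are disjoint here, as are $T_2,T_4$ |

Every vertex thus lies on at most two walks. Choose a cycle from each walk, and take the direct sum of their codes. This is a $(5,2)$-code, a contradiction. Lemma 4 follows. ∎

## Appendix B. Proof of Lemma 5: Graphs with No Linked Pair

Let $H$ be critical, with no linked pair.

### A. Lines

A *line* is an inclusion-maximal set of the form $\mathrm{cl}(x,y)$. For each line, fix such a pair as its *base*, and call its other vertices *inner*. The parents of an inner vertex lie in the line. Conversely, a line contains every vertex whose parents all lie in it.

Distinct lines $L,L'$ share at most one vertex. To see this, note that neither contains the base of the other. So $L\cap L'$ contains at most one base vertex of each.

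Order $L$ with its base first and every inner vertex after its parents. A vertex that is inner in both lines has two earlier parents in $L\cap L'$. If $|L\cap L'|\ge2$, its first two vertices are therefore a base vertex of $L$ and a base vertex of $L'$. Each is inner in the other line, so they are linked, a contradiction.

Thus any two vertices lie on exactly one line, and each vertex is inner in at most one line.

### B. Case 1: Every vertex has exactly two parents

By counting arcs, every vertex also has exactly two children. Call a line *long* if it has at least three vertices. If $v$ belongs to the base of a long line, the first inner vertex of that line is a child of $v$. Hence $v$ lies on at most three long lines.

We use vectors in general position, as in the local-colouring construction [8]. Give each long line its own label, and give each vertex the labels of its long lines. Add private labels until every vertex has exactly three. Represent the labels by linear functionals on $\mathbb F^5$, any five of which are independent. There are at most $3n$ labels, so a Vandermonde matrix provides these.

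Let $W_v$ be the common kernel of the three functionals at $v$. The two parents $u,u'$ of $v$ lie with $v$ on a long line $L$, and its functional $\lambda_L$ is the only one they share. They have five functionals between them, so $W_u\cap W_{u'}=0$. Therefore
$$W_u+W_{u'}=\ker\lambda_L\supseteq W_v.$$
The subspace of a vertex outside $L$ is not contained in $\ker\lambda_L$. So the subspaces span $\mathbb F^5$ and form a $(5,2)$-code.

### C. A realisation lemma

For the remaining case, we build a plane configuration one point at a time, in the manner of Steinitz's classical construction.

**Lemma 10.** Let $V$ be an ordered set of at most $n$ elements. Let $\mathcal L$ be a family of subsets such that any two elements lie in exactly one member. Let $\delta(v)$ count the members that contain $v$ and at least two earlier elements. Suppose that $\delta(v)\le1$ for all $v$, except possibly for one element $z$ with $\delta(z)=2$.

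Then $V$ can be represented by distinct points of the projective plane over $\mathbb F$, with three points collinear exactly when their elements lie in a common member.

*Proof.* Place the points in order, maintaining the conclusion. A member is *drawn* once its first two points have been placed. If $\delta(v)\le1$, place $v$ on its drawn member, if it has one, avoiding all earlier points and all other drawn members.

Place $z$ at the intersection of its two drawn members $L_1,L_2$. This is not an earlier point, since $L_1\cap L_2=\{z\}$. We must ensure that no third member $L_3$, drawn before $z$, passes through it. This is automatic if $L_3$ shares an earlier element with $L_1$ or $L_2$.

Otherwise, let $v',v$ be the first two elements of whichever of $L_1,L_2,L_3$ is drawn last. When $v$ is placed, the other two already meet at a point $O\ne v'$. Require in addition that $v$ avoids the line $Ov'$. If $v$ is confined to a drawn member, that member does not contain $v'$, so this excludes only one position on it.

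At each step we avoid at most $n^2+n<|\mathbb F|$ points and lines, so a position is available. ∎

### D. Case 2: Some vertex has at least three parents

Let $u_1,u_2,u_3$ be parents of $v_0$. By criticality, there is a two-element set $A$ such that every cycle of $H-A$ uses $u_3\to v_0$. Then $S=A\cup\{v_0\}$ is a feedback set.

We have $u_1,u_2\in\mathrm{cl}(A)$. Otherwise one of them is reachable from a cycle of $H-A$, hence from $v_0$, and this gives a cycle avoiding $u_3\to v_0$. So a line containing all parents of $v_0$ would be the line containing $\mathrm{cl}(A)$, and would contain $S$. This is impossible. In particular, $v_0$ is inner in no line.

Order the vertices with $S$ first, followed by a topological order of $H-S$. Call an incidence $v\in L$ *late* if $L$ has at least two vertices before $v$. The incidence is late whenever $v\notin S$ is inner in $L$. Call all other late incidences *extra*.

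A line $L$ has $|L|-2$ late incidences and $|L|-2$ inner vertices. So the number of extra incidences equals the number of vertices of $S$ that are inner in some line. This is at most two.

If Lemma 10 applies to the lines of $H$, let $W_v\subseteq\mathbb F^3$ be the point representing $v$. The parents of each vertex span either $\mathbb F^3$ or a projective line through that vertex. Since $S$ is not collinear, we have a $(3,1)$-code, and we are done.

Otherwise, some vertex $z$ is inner in a line $L_0$ and has an extra incidence with a line $L\ne L_0$. Replace $L$ by $L\setminus\{z\}$ and the pairs $\{z,x\}$ for $x\in L\setminus\{z\}$. This removes one extra incidence and creates no late incidence. Lemma 10 therefore applies to the modified family.

For $v\ne z$, let $W_v$ be its point. Let $W_z$ be the two-dimensional space spanned by the points of $L_0$. Condition (1) holds at $z$, because it has two parents on $L_0$. For $v\ne z$, there are three possibilities.

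- The parents of $v$ lie in no common member of the modified family. Then they span $\mathbb F^3$.
- They lie in an unchanged line or in $L\setminus\{z\}$. Then $v$ lies in the same member, and (1) holds.
- They form a new pair $\{z,x\}$. Then $x\notin L_0$, so $W_z+W_x=\mathbb F^3$.

We have a code of dimension three, with load two at $z$ and load one elsewhere. Its direct sum with a $(2,1)$-code of $H-z$, given by Lemma 3, is a $(5,2)$-code. Lemma 5 follows. ∎

## References

[1] Y. Birk and T. Kol, "Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients," *IEEE Trans. Inf. Theory*, 2006.

[2] Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, "Index coding with side information," *IEEE Trans. Inf. Theory*, 2011.

[3] L. Ong, "Optimal finite-length and asymptotic index codes for five or fewer receivers," arXiv:1606.05982.

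[4] M. Gadouleau, "Closure solvability for network coding and secret sharing," arXiv:1209.6558.

[5] A. Mazumdar, "On a duality between recoverable distributed storage and index coding," arXiv:1401.2672.

[6] K. Shanmugam and A. G. Dimakis, "Bounding multiple unicasts through index coding and locally repairable codes," arXiv:1402.3895.

[7] A. Blasiak, R. Kleinberg and E. Lubetzky, "Index coding via linear programming," arXiv:1004.1379.

[8] K. Shanmugam, A. G. Dimakis and M. Langberg, "Local graph coloring and index coding," *Proc. IEEE ISIT*, 2013.

[9] C. Thapa, L. Ong and S. J. Johnson, "Interlinked cycles for index coding: Generalizing cycles and cliques," arXiv:1603.00092.

[10] P. D. Seymour, "Packing directed circuits fractionally," *Combinatorica*, 1995.

[11] F. Arbabjolfaei, B. Bandemer, Y.-H. Kim, E. Şaşoğlu and L. Wang, "On the capacity region for index coding," arXiv:1302.1601.

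[12] C.-C. Wang and N. B. Shroff, "Beyond the butterfly: A graph-theoretic characterization of the feasibility of network coding with two simple unicast sessions," *Proc. IEEE ISIT*, 2007.

[13] S. Shenvi and B. K. Dey, "A simple necessary and sufficient condition for the double unicast problem," arXiv:0909.5268.

[14] M. Gadouleau, "On the possible values of the entropy of undirected graphs," arXiv:1512.01348.

[15] M. Gadouleau, A. Richard and E. Fanchon, "Reduction and fixed points of Boolean networks and linear network coding solvability," arXiv:1412.5310.

[16] R. Koetter and M. Médard, "An algebraic approach to network coding," *IEEE/ACM Trans. Netw.*, 2003.
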